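# Fronts and trees of bumps: positive entire solutions of Δu − u + uᵖ = 0 with arbitrarily many ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santra and Wei constructed positive solutions of $\Delta u-u+u^p=0$ in the plane, for $p>2$, made of one front and one half-line of bumps. We construct solutions with any number of fronts and any number of half-lines of bumps, in every dimension $N\ge2$ and for every subcritical $p>1$. No symmetry is assumed, and each end converges exponentially to a periodic solution.

## 1. Results

We consider
$$\Delta u-u+u^p=0,\quad u>0\ \text{ in }\mathbb R^N,\qquad N=n+1\ge2,\quad 1<p<\tfrac{N+2}{N-2},\tag{1}$$
with no upper bound on $p$ if $N=2$. Points are written $X=(x,z)\in\mathbb R^n\times\mathbb R$. Let $Q(X)$, the *bump*, and $\omega(x)$, the *front*, be the positive radial decaying solutions in $\mathbb R^N$ and $\mathbb R^n$.

Two kinds of periodic solutions serve as ends.

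* *Dancer fronts* [D] bifurcate from $\omega$. They are parametrized by a small amplitude $\delta\ge0$ (Lemma 3).
* *Bump chains* have the form $\sum_{j\in\mathbb Z}(Q+\psi)(X-jd)$, with $|d|$ large and $\sup e^{|X|/2}|\psi|$ small.

Let $u^k$ be finitely many such solutions, moved by rigid motions. We say that $u$ has *ends* $u^k$ if
$$\Big|u-\sum_k\mathbf 1_{\mathcal C_k}u^k\Big|\le Ce^{-c|X|}$$
for some $C,c>0$ and disjoint circular cones $\mathcal C_k$, the axis of $\mathcal C_k$ being parallel to that of $u^k$. We speak of *front ends* and *bump ends*.

### Previous results

* Malchiodi [Ma] constructed solutions with three bump ends. Ao, Musso, Pacard and Wei [AMPW] studied networks of bumps and remarked that their results can be used to generalize his examples.
* Del Pino, Kowalczyk, Pacard and Wei [DKPW] constructed solutions with $2m$ front ends, governed by the Toda lattice, for $N=2$ and $p>2$. Their preprint states $p\ge2$ and remarks on a rotationally symmetric extension to $N\ge3$.
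* Santra and Wei [SW] constructed solutions with two front ends and one bump end, for $N=2$ and $p>2$. These are even in $z$, and the Dancer amplitude is exponentially small in the bump spacing. They conjectured that half-lines of bumps can also be added to the solutions of [DKPW].

To our knowledge, [SW] is still the best result with both kinds of ends; see the recent account in [LL].

**Theorem 1.** *For all $N,p$ as in (1) and all integers $m\ge1$, $k\ge0$, equation (1) has continuum many pairwise non-congruent solutions with exactly $2m$ front ends and $k$ bump ends.*

This follows from a general gluing theorem.

### Configurations

A *configuration* consists of lines and trees, at least one in total, with a symmetric adjacency relation $\sim$, as follows.

**(C1) Lines.** There are $m\ge0$ vertical lines $\{P_i\}\times\mathbb R$ with $|P_i-P_j|\ge2$ for $i\ne j$. We write $i\sim j$ when equality holds, and put $e_{ij}=(P_i-P_j)/|P_i-P_j|$.

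**(C2) Trees.** There are finitely many rooted trees, with vertices $v$ placed at points $Y_v\in\mathbb R^N$. Every vertex has a finite positive number of children, and all but finitely many have exactly one.

* A vertex $v$ with parent $v^-$ has a weight $\tau_v>0$, and $\theta_v=Y_v-Y_{v^-}$ is a unit vector. We write $v\sim v^-$.
* A root $v$ is either *free*, with $\tau_v\theta_v=0$, or *attached* to one line $i$, written $v\sim i$. In the second case $\tau_v>0$, $\theta_v\in\mathbb R^n\subset\mathbb R^N$ is a horizontal unit vector, and $Y_v=(P_i+\theta_v,\zeta_v)$ for some $\zeta_v\in\mathbb R$.

Every vertex is balanced:
$$\tau_v\theta_v=\sum_{v'\text{ child of }v}\tau_{v'}\theta_{v'}.\tag{2}$$
Thus each tree ends in finitely many straight *rays*.

**(C3) Separation.** The directions of all rays are distinct and not vertical. Each vertex is at distance $>1$ from every other vertex or line not adjacent to it.

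**(C4) Toda trajectory.** There are continuous curves $q_i:\mathbb R\to\mathbb R^n$ that solve, as distributions,
$$q_i''=\sum_{j\sim i}e_{ij}\,e^{-e_{ij}\cdot(q_i-q_j)}-\Big(\sum_{v\sim i}\tau_v\theta_v\Big)\boldsymbol\delta_0 ,\tag{3}$$
where $\boldsymbol\delta_0$ is the Dirac mass. They scatter: for some $c_1>0$,
$$e_{ij}\cdot(q_i-q_j)(s)\ge4c_1|s|-C\qquad(i\ne j).\tag{4}$$
In the plane, (4) is automatic when consecutive lines are adjacent (Section 7).

Put
$$T=\int_{\mathbb R^n}(\partial_1\omega)^2,\qquad A_n=\int_{\mathbb R^n}\omega^pe^{x_1},\qquad A_N=\int_{\mathbb R^N}Q^pe^{x_1}.$$
For small $\varepsilon>0$ let $\ell=\log(1/\varepsilon)$. Define $\Lambda$, and $L_v$ for attached roots, by
$$A_n\omega(\Lambda)=T\varepsilon^2,\qquad A_N\omega(L_v)=T\tau_v\varepsilon .$$

**Theorem 2.** *Let $N,p$ be as in (1). Given a configuration and $\eta>0$, there is $\varepsilon_0>0$ such that for all $0<\varepsilon<\varepsilon_0$ and $\delta_1,\dots,\delta_m\in[0,\varepsilon_0]$ there are a solution $u$ of (1), curves $f_i:\mathbb R\to\mathbb R^n$ and points $y_v\in\mathbb R^N$ with the following properties.*

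*(a) With $r_*(X)$ the least of the numbers $|x-f_i(z)|$ and $|X-y_v|$,*
$$\Big|u-\sum_i\omega(x-f_i(z))-\sum_vQ(X-y_v)\Big|\le\eta e^{-r_*/2}.$$

*(b) We have $|f_i(z)-\frac\Lambda2P_i-q_i(\varepsilon z)|\le\eta(1+\varepsilon|z|)$. A root attached to $i$ lies at $y_v=(f_i(0)+L_v\theta_v,\ell\zeta_v)$, and a free root at $y_v=\ell Y_v$. For the other vertices, $d_v=y_v-y_{v^-}$ satisfies*
$$\big|A_NQ(d_v)\,d_v/|d_v|-T\varepsilon\tau_v\theta_v\big|\le\eta\varepsilon .$$

*(c) The solution has $2m$ front ends, and one bump end for each ray.*

*(d) Both ends of the $i$-th front have amplitude $\delta_i+O(\varepsilon)$. If $\delta_i\ge\sqrt\varepsilon$, the upper end has amplitude exactly $\delta_i$.*

*(e) If the weighted trees are invariant under $z\mapsto-z$ and the $q_i$ are even, then $u$ can be taken even in $z$.*

### What is new

The configuration of [SW] is one line and one ray, with $N=2$ and $p>2$. Theorem 2 goes further in four ways.

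1. It covers every dimension and the whole range of $p>1$ in which bumps exist.
2. It allows any number of fronts and rays. In particular it adds rays to the Toda configurations of [DKPW], as conjectured in [SW].
3. It needs no symmetry. For $N\ge3$, rays in any finite set of distinct horizontal directions can be attached to one line, at heights $2,4,6,\dots$. So the ends need not be coplanar.
4. The Dancer amplitudes range over an interval independent of the bump spacing.

For one line and one ray in the plane, (b) also shows that the front–bump gap exceeds the bump spacing $|d|$ by $\frac12\log|d|+O(1)$. In [SW] these lengths are taken to agree up to $O(1)$. We do not claim uniqueness or continuous dependence on the parameters.

The Toda reduction comes from [DKPW], and balanced graphs from [Ka, Ma, AMPW]. Replacing the equation by a system with one equation per piece is a known device; see [Mg]. Two further devices let us use a single Schauder–Tychonoff argument. We modulate exact tilted Dancer fronts, and we write the force on each bump exactly as a difference of fluxes, in the spirit of [KKS].

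## 2. Building blocks

Write $\langle a\rangle=\sqrt{1+|a|^2}$.

### Ground states

We use the following classical facts [GNN, Kw, CGNT], for $U=\omega$ in dimension $k=n$ and $U=Q$ in dimension $k=N$.

The operator $L_U=\Delta-1+pU^{p-1}$ on $L^2(\mathbb R^k)$ has exactly one positive eigenvalue, which is simple. Its kernel is spanned by the $\partial_jU$, and the rest of its spectrum lies in $(-\infty,-c]$. For $\omega$ we write $L_\omega Z=\nu_0^2Z$, with $\nu_0>0$, $Z$ radial, $0<Z\le C\omega$ and $\int Z^2=1$.

As $r\to\infty$,
$$U(r)\sim\tfrac12A_k(2\pi r)^{-(k-1)/2}e^{-r},\qquad U'/U\to-1,\qquad U''/U\to1.\tag{5}$$
The constant is read off from $U=(1-\Delta)^{-1}U^p$. Hence, as $|d|\to\infty$ with $d/|d|\to\theta$,
$$U(d+y)/U(d)\to e^{-\theta\cdot y}\quad\text{in }C^2_{\rm loc}.\tag{6}$$
This ratio and its first two derivatives are bounded by $C_\lambda e^{(1+\lambda)|y|}$ for every $\lambda>0$. Dominated convergence gives
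$$\mathcal J(d):=\int Q^p\,\nabla Q(\cdot-d)=\Psi(|d|)\frac d{|d|},\qquad\Psi\sim-\Psi'\sim A_NQ.\tag{7}$$
So $\mathcal J$ is a diffeomorphism from the exterior of a large ball onto a punctured ball. At points of size comparable to $\varepsilon$, its inverse has size $\ell+O(\log\ell)$ and derivative $O(\ell/\varepsilon)$.

### Dancer fronts

**Lemma 3.** *For small $b\in\mathbb C$ there are smooth functions $\nu(b)$, depending only on $|b|$, and $D(\xi,b)>0$, radial in $\xi\in\mathbb R^n$, such that $D(x,be^{\mathrm i\nu(b)z})$ solves (1). Moreover $\nu(0)=\nu_0$, $D(\xi,\bar b)=D(\xi,b)$,*
$$D=\omega+(\operatorname{Re}b)Z+O(|b|^2)\,\omega,$$
*and every derivative of $D$ in $(\xi,b)$ is $O(\omega)$. The amplitude $|b|$ is determined by the solution.*

*Proof.* This is Dancer's bifurcation, set in a space that handles all $p>1$. Let $\mathcal A$ consist of the real functions $W=\sum_kW_k(\xi)e^{\mathrm ik\vartheta}$ with $W_k$ continuous and radial and $\sum_k\|W_k/\omega\|_\infty<\infty$. Since $\omega^{-1}\mathcal A$ is a Banach algebra, $(W/\omega)^p$ is analytic in $W$ near $\omega$. We solve
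$$W=G_\nu W^p,\qquad G_\nu=(1-\Delta_\xi-\nu^2\partial_\vartheta^2)^{-1}.$$

We have $(1-\Delta)^{-1}\omega^p=\omega$, and $(1+\nu^2k^2-\Delta)^{-1}\omega\le\omega/(\nu k)^2$ for $k\neq0$. So $h\mapsto G_\nu(\omega^{p-1}h)$ is bounded on $\mathcal A$ and, by a Neumann series, analytic in $\nu$.

This operator is also compact. Indeed, it is the norm limit of the operators obtained by keeping finitely many modes and cutting $\omega^{p-1}$ off to a ball. Those are compact by Arzelà–Ascoli, since outside the ball each mode of the image is a multiple of a fixed function.

Thus $I-G_{\nu_0}p\omega^{p-1}$ is Fredholm of index zero. It is symmetric for the pairing $\iint\omega^{p-1}hh'$, and its kernel is $\{\operatorname{Re}(be^{\mathrm i\vartheta})Z\}$. Lyapunov–Schmidt reduction gives an analytic family
$$W=\omega+\operatorname{Re}(be^{\mathrm i\vartheta})Z+O(|b|^2+|b||\nu-\nu_0|),$$
with remainder orthogonal to the kernel.

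By equivariance under rotations and reflections of $\vartheta$, the reduced equation is $b\,H(|b|^2,\nu)=0$, with $H$ real-valued and analytic and $H(0,\nu_0)=0$. The number $\partial_\nu H(0,\nu_0)$ is a nonzero multiple of
$$\int p\omega^{p-1}Z\,(1+\nu_0^2-\Delta)^{-2}(p\omega^{p-1}Z)=\int Z^2=1.$$
Solve for $\nu$ and put $D=W|_{\vartheta=0}$. Since $\omega/2\le W\le2\omega$, local Schauder estimates for $W$ and its $b$-derivatives give the derivative bounds. The first harmonic of $\int\omega^{p-1}ZW\,d\xi$ determines $|b|$. ∎

For a small slope $a\in\mathbb R^n$ put
$$V(\xi;a,b)=D\big((I+a\otimes a)^{-1/2}\xi,\ be^{\mathrm i\nu(b)\,\xi\cdot a/\langle a\rangle}\big).$$
Then
$$V\big(x-f_0-az;\,a,\,be^{\mathrm i\nu(b)\langle a\rangle z}\big)\tag{8}$$
is exactly a Dancer front with axis $x=f_0+az$. For fixed $\sigma<1$ and small $a$, the derivatives of $V$ of order at most three are $O(e^{-\sigma|\xi|})$.

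**Lemma 4.** *Let $\kappa:\mathbb R\to\mathbb R^n$ and $\mu:\mathbb R\to\mathbb R$ be Lipschitz, and let*
$$f''=\kappa,\qquad b'=\mathrm i\nu(b)\langle f'\rangle b+\mathrm i\mu,\tag{9}$$
*with $f'$ and $b$ small. Put $\xi=x-f(z)$. Then $\mathcal V(x,z)=V(\xi;f'(z),b(z))$ satisfies*
$$\Delta\mathcal V-\mathcal V+\mathcal V^p=-\kappa\cdot\nabla\omega(\xi)-\nu_0\mu Z(\xi)+\mathcal R,\tag{10}$$
*where $\mathcal R$ is affine in $(\kappa',\mu')$ and*
$$|\mathcal R|\le C(|f'|+|b|+|\kappa|+|\mu|)(|\kappa|+|\mu|+|\kappa'|+|\mu'|)e^{-\sigma|\xi|}.$$

*Proof.* Regard $\mathcal V=V(x-f;a,b)$ as a function of $x$ and $\mathbf s=(f,a,b)$. Equation (9) reads $\mathbf s'=\Xi(\mathbf s)+\mathbf k$, with $\Xi=(a,0,\mathrm i\nu(b)\langle a\rangle b)$ and $\mathbf k=(0,\kappa,\mathrm i\mu)$. Integral curves of $\Xi$ give the exact solutions (8). By the chain rule, the left side of (10) therefore equals
$$\mathcal V_{\mathbf{ss}}[2\Xi+\mathbf k,\mathbf k]+\mathcal V_{\mathbf s}[D\Xi\,\mathbf k+\mathbf k'].$$
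At $a=b=0$ we have $\Xi=0$, $D\Xi\,\mathbf k=(\kappa,0,-\nu_0\mu)$ and $\mathcal V_{\mathbf s}[\dot f,\dot a,\dot b]=-\dot f\cdot\nabla\omega+(\operatorname{Re}\dot b)Z$. In particular $\mathcal V_{\mathbf s}[\mathbf k']=0$ there. The mean value theorem in $(a,b)$ finishes the proof. ∎

### Linear theory

Put
$$[g](X)=\|g\|_{L^{2N}(B_1(X))},\qquad[\phi]_2(X)=\|\phi\|_{W^{2,2N}(B_1(X))},\qquad\|\psi\|=\sup e^{\sigma|X|}[\psi]_2 .$$
The quantity $[\phi]_2$ controls $|\phi|+|\nabla\phi|$.

**Lemma 5.** *Fix $0<\sigma<1$.*

*(i) There is a linear map $\mathcal K$ with $L_Q\mathcal Kg+g\in\operatorname{span}\{\partial_jQ\}$ and $\|\mathcal Kg\|\le C\sup e^{\sigma|X|}[g]$.*

*(ii) There are $c_*>0$, a function $\rho\in C_c^\infty(\mathbb R)$ with $\int\rho=1$, and a linear map $g\mapsto(\phi,\kappa,\mu)$ such that*
$$(\partial_z^2+L_\omega)\phi-\kappa(z)\cdot\nabla\omega-\nu_0\mu(z)Z+g=0,\qquad T\kappa=\rho*\!\int g\,\nabla\omega\,d\xi.\tag{11}$$
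*For every $w(z)>0$ with $|w'|\le c_*w$, and either sign, the bound $[g]\le we^{\pm\sigma|\xi|}$ implies*
$$[\phi]_2\le Cwe^{\pm\sigma|\xi|},\qquad|\kappa|+|\kappa'|+|\mu|+|\mu'|\le Cw .$$

*Both maps commute with $z\mapsto-z$. They send sequences that converge weakly in $L^{2N}_{\rm loc}$, with $[g]$ uniformly bounded, to locally uniformly convergent sequences.*

*Proof.* We begin with (ii). Let $\Pi$ be the orthogonal projection, in the variable $\xi$, onto the span of $Z$ and the $\partial_j\omega$. Put $\mathsf B=p\omega^{p-1}-(\nu_0^2+1)\Pi$ and $\mathsf G=(1-\Delta)^{-1}$. The operator $1-\Delta-\mathsf B$ is positive definite on $L^2(\mathbb R^N)$ and commutes with $\Pi$. Let $\mathsf R$ be its inverse.

Conjugating by $e^{\varphi(z)}$ changes the real quadratic form only by $-\int\varphi'^2\phi^2$. So $\mathsf R$ is bounded in the corresponding weighted $L^2$ spaces when $\|\varphi'\|_\infty$ is small. Hence its norm between the slabs $\{|z-j|<1\}$ and $\{|z-j'|<1\}$ is at most $Ce^{-c|j-j'|}$. For small $c_*$, it therefore preserves the bound "$L^2$ norm on unit slabs $\le Cw$".

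The resolvent identity gives
$$\mathsf R=\sum_{k<2M}(\mathsf{GB})^k\mathsf G+(\mathsf{GB})^M\,\mathsf R\,(\mathsf{BG})^M.\tag{12}$$
Take $c_*<1-\sigma$ and consider weights $we^{s|\xi|}$ with $|s|\le\sigma$. The operator $\mathsf G$ turns a local $L^q$ bound by such a weight into a local $W^{2,q}$ bound by the same weight. The operator $\mathsf B$ improves $s$ to $\max(s-p+1,-\sigma)$.

So for $M$ large, $(\mathsf{BG})^M$ produces the slab bound. By Sobolev embedding, $(\mathsf{GB})^M$ turns the slab bound into $[\,\cdot\,]_2\le Cwe^{-\sigma|\xi|}$. Thus $\mathsf R$ satisfies the estimate claimed for $\phi$.

Apply that estimate with the growing weight $\cosh(c_*z)e^{\sigma|\xi|}$. It shows that bounded data supported outside a large ball have little effect on compact sets. This gives the continuity statement.

Now write $g=g^\perp+g_0(z)\cdot\nabla\omega+g_1(z)Z$ with $\Pi g^\perp=0$. Let $k_0,k_1$ be $|z|/2$ and $\sin(\nu_0|z|)/(2\nu_0)$, multiplied by an even cutoff equal to $1$ near $0$. Then
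$$k_0''=\boldsymbol\delta_0-\rho,\qquad k_1''+\nu_0^2k_1=\boldsymbol\delta_0-\rho_1,$$
with $\rho,\rho_1\in C_c^\infty$ and $\int\rho=1$. Take
$$\phi=\mathsf Rg^\perp-(k_0*g_0)\cdot\nabla\omega-(k_1*g_1)Z,\qquad\kappa=\rho*g_0,\qquad\nu_0\mu=\rho_1*g_1 .$$

For (i), let $\Pi$ project onto $\ker L_Q$ and put $\mathsf B=pQ^{p-1}-\Pi$. Then $1-\Delta-\mathsf B$ is invertible on $L^2$. Take $\mathcal K=\mathsf R$ and use (12) with the weights $e^{s|X|}$. ∎

## 3. The trial set

### Constants

Lines $i$ and vertices $v$ are called *pieces* and denoted by $\alpha,\beta$. Join all roots to one extra vertex, which stands for every line. Let $\mathrm d(v,\beta)$ be the graph distance, and $|v|\ge1$ the distance to the extra vertex. Spheres for $\mathrm d$ have bounded cardinality.

There is $c_0>0$ such that, in the configuration,
$$\operatorname{dist}(Y_v,\beta)\ge1+3c_0\,\mathrm d(v,\beta)\qquad(\beta\ne v,\ \beta\not\sim v).\tag{13}$$
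Indeed, the ray directions are distinct and not vertical, so the left side is at least $c\,\mathrm d-C$. Pairs with bounded $\mathrm d$ realize only finitely many distances, all greater than $1$.

Put $\gamma=\frac18\min(p-1,1)$. Fix $\lambda\in(0,\gamma/20)$ so that $\sigma=1-\lambda$ and $\sigma_1=1-2\lambda$ satisfy $\sigma_1(1+c_0)>1$, and $\sigma|P_i-P_j|>2$ for distinct non-adjacent lines.

It suffices to prove Theorem 2 for small $\eta$, with $C\eta$ in place of $\eta$. Two large constants $B,K$ will be fixed in Section 5. Constants $C,c$ do not depend on $\eta,B,K,\varepsilon,\delta_i$. The symbol $o(\cdot)$ refers to $\varepsilon+\max\delta_i\to0$ with $\eta,B,K$ fixed. It is uniform in all variables, indices and trial data.

### Reference curves and weights

By (5), $\Lambda=2\ell+O(\log\ell)$ and $L_v=\ell+O(\log\ell)$. For a root $v$, let $z_v$ be the last coordinate of $\ell Y_v$. With $\Gamma(z)=(2\pi\ell)^{-1/2}e^{-z^2/2\ell}$, put
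$$f_i^0(z)=\tfrac\Lambda2P_i+q_i(\varepsilon z)+\tfrac\varepsilon2\sum_{v\sim i}\tau_v\theta_v\big(|z|-(|\cdot|*\Gamma)(z-z_v)\big).$$
The last term is $O(\varepsilon\ell)$. By (3),
$$\kappa_i^0:=(f_i^0)''=\varepsilon^2\sum_{j\sim i}e_{ij}e^{-e_{ij}\cdot(q_i-q_j)(\varepsilon z)}-\varepsilon\sum_{v\sim i}\tau_v\theta_v\Gamma(z-z_v).\tag{14}$$
Define
$$w(z)=\varepsilon^2e^{-c_1\varepsilon|z|}+\frac\varepsilon{\sqrt\ell}\sum_{v\text{ root}}e^{-|z-z_v|/\sqrt\ell},\qquad\tilde w(z)=w(z)\exp\Big(\frac B\varepsilon\Big(\Big|\int_0^zw\Big|-\int_{\mathbb R}w\Big)\Big).$$
Then $\int w\le C\varepsilon$ and $w=o(\varepsilon)$, and both $w'/w$ and $\tilde w'/\tilde w$ are $o(1)$. Also
$$e^{-CB}w\le\tilde w\le w,\qquad\Big|\int_0^z\tilde w\Big|\le\frac\varepsilon B\,\frac{\tilde w(z)}{w(z)}.\tag{15}$$
By (4), $|(f_i^0)'|\le C\varepsilon$, $|\kappa_i^0|\le Cw$ and $(\kappa_i^0)'=o(w)$.

### Trial data

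Let $\mathcal S$ be the set of families $(\kappa_i,\mu_i,s_i,\phi_i;\psi_v,t_v)$ such that
$$|\kappa_i-\kappa_i^0|\le\eta\tilde w,\qquad|\kappa_i'|+|\mu_i|+|\mu_i'|\le Kw,\qquad0\le s_i\le\delta_i+\sqrt\varepsilon,$$
$$[\phi_i]_2\le\mathcal W:=\min\big(Kwe^{\sigma|\xi|},\ \varepsilon^\gamma e^{-\sigma|\xi|}\big),\qquad\|\psi_v\|\le\varepsilon^\gamma,\qquad|t_v-\tau_v\theta_v|\le\eta .$$
The vector $t_v\in\mathbb R^N$ is present only for non-roots. With the product topology of locally uniform convergence, $\mathcal S$ is nonempty, convex, compact and metrizable.

Given a point of $\mathcal S$, make the following definitions.

* Put $f_i=f_i^0+h_i$, where $h_i''=\kappa_i-\kappa_i^0$ and $h_i(0)=h_i'(0)=0$.
* Let $b_i$ solve (9) with $b_i(0)=s_i$. Since $\big||b_i|'\big|\le|\mu_i|$, it is global, $\big||b_i|-s_i\big|\le CK\varepsilon$, and the limits $|b_i|(\pm\infty)$ exist.
* Place the roots as in Theorem 2(b). Place the other vertices by $y_v-y_{v^-}=d_v:=\mathcal J^{-1}(T\varepsilon t_v)$.

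For small $\eta$,
$$|f_i'|\le C\varepsilon,\qquad|h_i|\le C\eta\varepsilon|z|,\qquad|d_v-\ell\theta_v|\le C\eta\ell\le\lambda\ell.\tag{16}$$

With $\xi=x-f_i(z)$, define
$$r_i=|\xi|,\qquad U_i=\omega(\xi),\qquad u_i=V(\xi;f_i',b_i)+\phi_i(\xi,z),$$
$$r_v=|X-y_v|,\qquad U_v=Q(X-y_v),\qquad u_v=(Q+\psi_v)(X-y_v).$$
The function $V(\xi;f_i',b_i)-D(\xi,b_i)$ and its gradient are $O(\varepsilon)e^{-\sigma|\xi|}$, and $b_i,b_i'=o(1)$. So Lemma 3 gives, for every piece,
$$|u_\alpha-U_\alpha|+|\nabla(u_\alpha-U_\alpha)|\le o(1)U_\alpha+C\varepsilon^\gamma e^{-\sigma r_\alpha}.\tag{17}$$

Let $F(s)=s_+^p$, and put
$$u=\sum_\alpha u_\alpha,\qquad\chi_\alpha=\frac{e^{-2\langle r_\alpha\rangle}}{\sum_\beta e^{-2\langle r_\beta\rangle}},\qquad E_\alpha=\chi_\alpha F(u)-F(u_\alpha).$$
We shall solve the system
$$\Delta u_\alpha-u_\alpha+F(u_\alpha)+E_\alpha=0\quad\text{for all }\alpha.\tag{18}$$
Its sum is $\Delta u-u+F(u)=0$.

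## 4. Interaction estimates

**Lemma 6.** *Everywhere in $\mathbb R^N$,*
$$r_\alpha+r_\beta\ge\sigma\ell\quad(\alpha\ne\beta),\qquad r_v+r_\beta\ge(1+c_0\mathrm d(v,\beta))\ell\quad(\beta\ne v,\ \beta\not\sim v).\tag{19}$$
*Fix a line $i$ and put $R_\beta(z)=r_\beta(f_i(z),z)$. Then $U_\beta(f_i(z),z)\le Cw$ for $\beta\sim i$, and*
$$\varepsilon^\gamma\sum_{\beta\sim i}e^{-\sigma R_\beta}+\sum_{\beta\ne i,\ \beta\not\sim i}e^{-\sigma R_\beta}=o(w).\tag{20}$$

*Proof.* For two vertices, summing (16) along the path between them gives
$$|y_v-y_{v'}|\ge\ell|Y_v-Y_{v'}|-C\eta\ell\,\mathrm d(v,v').$$
With (13), this proves (19) for two vertices. Since $r_i+r_\beta\ge R_\beta$, it remains to estimate $R_\beta$.

For another line $j$, (4) and (16) give $R_j\ge\frac\Lambda2|P_i-P_j|+3c_1\varepsilon|z|-C$. In particular,
$$\omega(R_j)\le C\varepsilon^2e^{-3c_1\varepsilon|z|}.\tag{21}$$

For a root $v\sim i$,
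$$R_v=\sqrt{L_v^2+(z-z_v)^2}+O(\varepsilon|z|)\ge L_v+3|z-z_v|/\sqrt\ell-C.$$
Here we used $\sqrt{L^2+t^2}\ge L\cos\varphi+|t|\sin\varphi$ with $\sin\varphi=4/\sqrt\ell$. By (5),
$$A_nQ(L_v)=(1+o(1))\frac{T\tau_v\varepsilon}{\sqrt{2\pi\ell}},\qquad Q(R_v)\le\frac{C\varepsilon}{\sqrt\ell}e^{-3|z-z_v|/\sqrt\ell}.\tag{22}$$

For a vertex $v\not\sim i$, (13) and (16) give both $R_v\ge(1+2c_0|v|)\ell-C\varepsilon|z|$ and $R_v\ge|z|-C\ell|v|$. A convex combination yields $R_v\ge(1+c_0|v|)\ell+c|z|$.

These bounds prove (19). By the choice of $\lambda$, they also show that each sum in (20) is at most $\varepsilon^cw$. For the non-adjacent vertices, use $w\ge\varepsilon\ell^{-1/2}e^{-C\sqrt\ell}e^{-|z|/\sqrt\ell}$. ∎

Put $\hat r_\alpha=\min_{\beta\ne\alpha}r_\beta$ and $r_*=\min_\beta r_\beta$.

**Lemma 7.** *We have*
$$|E_\alpha|\le Ce^{-r_\alpha-2\gamma(r_\alpha+\hat r_\alpha)},\tag{23}$$
$$|E_\alpha-F'(u_\alpha)(u-u_\alpha)|\le Ce^{\sigma r_\alpha-(1+\gamma)(r_\alpha+\hat r_\alpha)},\tag{24}$$
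$$\chi_\alpha\chi_\beta|u|^{p+1}\le C\chi_\alpha\chi_\beta e^{-\sigma_1(p+1)r_*}\le Ce^{-(1+3\gamma)(r_\alpha+r_\beta)}.\tag{25}$$

*Proof.* Write $r=r_\alpha$ and $\hat r=\hat r_\alpha$. The points $y_v$ are separated, so $\sum_{\beta\ne\alpha}e^{-kr_\beta}\le C(1+\hat r)^Ne^{-k\hat r}$ for $k\ge\frac12$. Hence
$$|u-u_\alpha|\le Ce^{-\sigma_1\hat r},\qquad|u|\le Ce^{-\sigma_1r_*},$$
$$\chi_\alpha\le Ce^{-2(r-r_*)},\qquad1-\chi_\alpha\le C(1+\hat r)^Ne^{-2(\hat r-r)}.$$
This gives (25), because $\sigma_1(p+1)\ge2+6\gamma$.

On bounded sets $F'$ is Hölder continuous with exponent $8\gamma$, and $1+7\gamma<\sigma_1(1+8\gamma)\le2$. We obtain three bounds.

* Everywhere, $|F'(u_\alpha)(u-u_\alpha)|\le Ce^{-7\gamma r-\sigma_1\hat r}$.
* If $r\le\hat r$, the left side of (24) is at most $C|u-u_\alpha|^{1+8\gamma}+(1-\chi_\alpha)F(u)\le Ce^{-(1+7\gamma)\hat r}$.
* If $r\ge\hat r$, then $|E_\alpha|\le\chi_\alpha F(u)+F(u_\alpha)\le Ce^{-(1+7\gamma)r}$.

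Now (23) and (24) follow by comparing exponents. For the first bound, use that $7\gamma r+\sigma_1\hat r$ is at least $r+2\gamma(r+\hat r)$ when $r\le\hat r$, and at least $(\gamma+\lambda)r+(1+\gamma)\hat r$ when $r\ge\hat r$. ∎

In particular, (19) and (23) give $E_\alpha=o(\varepsilon^\gamma)e^{-\sigma r_\alpha}$.

**Lemma 8 (force on a front).** *In the coordinates $(\xi,z)$ of front $i$,*
$$|E_i|\le Cwe^{\sigma|\xi|},\qquad\Big|\frac1T\int E_i\nabla\omega\,d\xi-\kappa_i^0\Big|\le\frac{C\eta}B\tilde w+o(w).\tag{26}$$

*Proof.* By (17), (20) and $r_\beta\ge R_\beta-|\xi|$,
$$u-u_i=\sum_{\beta\sim i}(1+o(1))U_\beta+o(w)e^{\sigma|\xi|},\qquad U_\beta\le Cwe^{(1+\lambda)|\xi|}\quad(\beta\sim i).$$
Also $F'(u_i)=p\omega^{p-1}+o(1)e^{-7\gamma|\xi|}$. Since $R_\beta\ge\sigma\ell$, we have $e^{-(1+\gamma)R_\beta}\le\varepsilon^\gamma e^{-\sigma R_\beta}=o(w)$. So (24) gives
$$E_i=p\omega^{p-1}\sum_{\beta\sim i}U_\beta+o(w)e^{\sigma|\xi|}.$$
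This proves the first bound. For the second we compute $I_\beta=T^{-1}\int\nabla(\omega^p)U_\beta\,d\xi$. We use (6) and the identity $\int\nabla(\omega^p)e^{-\theta\cdot\xi}=A_n\theta$ for $|\theta|=1$.

Let $v\sim i$ be a root. Where $(z-z_v)/\sqrt\ell$ is bounded, $R_v=L_v+(z-z_v)^2/2\ell+o(1)$, and the direction of $(f_i(z),z)-y_v$ tends to $-\theta_v$. There (22) gives
$$I_v=-\varepsilon\tau_v\theta_v\Gamma(z-z_v)+o(w).$$
This holds uniformly on $\mathbb R$, because $I_v$ and the main term are both $O\big(we^{-2|z-z_v|/\sqrt\ell}\big)$.

For a line $j\sim i$, argue in the same way where $\varepsilon z$ is bounded, and use (21) for the tails. This gives
$$I_j=\varepsilon^2e_{ij}\exp\big(-e_{ij}\cdot[(q_i-q_j)(\varepsilon z)+(h_i-h_j)(z)]\big)+o(w).$$
By (15), $|h_i|+|h_j|\le2\eta\varepsilon|z|\,\tilde w/(Bw)$. So deleting $h_i-h_j$ changes the main term by at most
$$C\varepsilon^2e^{-3c_1\varepsilon|z|}\,\eta\,\varepsilon|z|\,\frac{\tilde w}{Bw}\le\frac{C\eta}B\tilde w .$$
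Comparison with (14) finishes the proof. ∎

### Forces on bumps

For a vertex $v$ and any piece $\beta$, define
$$J_{v\beta}=\int\big((1-\Delta)u_v\big)\nabla u_\beta+\frac2{p+1}\int u_+^{p+1}\chi_v\chi_\beta\,\nabla\big(\langle r_\beta\rangle-\langle r_v\rangle\big).\tag{27}$$
Integration by parts gives the exact antisymmetry $J_{vv'}=-J_{v'v}$.

For $\beta\ne v$, put $r_{v\beta}=\inf(r_v+r_\beta)$. Then
$$\int e^{-k(r_v+r_\beta)}\le e^{-(k-\lambda)r_{v\beta}}\int e^{-\lambda r_v}\qquad(k\ge\lambda).$$
With (25), this shows that the two terms of (27) are, respectively,
$$O(e^{-\sigma_1r_{v\beta}})\quad\text{and}\quad O(e^{-(1+2\gamma)r_{v\beta}}).\tag{28}$$
Since $\nabla\chi_v=2\sum_\beta\chi_v\chi_\beta\nabla(\langle r_\beta\rangle-\langle r_v\rangle)$, another integration by parts gives
$$\sum_\beta J_{v\beta}=-\int\big(\Delta u_v-u_v+\chi_vF(u)\big)\nabla u.\tag{29}$$

Let $\mathcal D_v$ consist of $v$ and its descendants. Define the *flux*
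$$\Phi_v=-\frac1{T\varepsilon}\sum_{\alpha\in\mathcal D_v}\ \sum_{\beta\notin\mathcal D_v}J_{\alpha\beta},$$
where $\beta$ runs over lines as well as vertices.

**Lemma 9.** *The sum converges absolutely, and*
$$\Phi_v-\sum_{v'\text{ child of }v}\Phi_{v'}=-\frac1{T\varepsilon}\sum_\beta J_{v\beta}.\tag{30}$$
*Moreover $\Phi_v=t_v+o(1)$ for non-roots, and $\Phi_v=\tau_v\theta_v+o(1)$ for roots.*

*Proof.* At most $Ck$ pairs in the sum have $\mathrm d(\alpha,\beta)=k$. By (19) and (28), the non-adjacent pairs contribute at most $C\varepsilon^{-1}\sum_{k\ge1}k\,\varepsilon^{\sigma_1(1+c_0k)}=o(1)$. Identity (30) follows from antisymmetry, since the forces between the subtrees of two different children cancel.

If $v$ is not a root, the only adjacent pair is $(v,v^-)$. The terms containing $\psi_v$ or $\psi_{v^-}$ are $O(\varepsilon^{\gamma+\sigma\sigma_1})=o(\varepsilon)$, and the second term of (27) is also $o(\varepsilon)$. Hence $J_{vv^-}=-\mathcal J(d_v)+o(\varepsilon)=-T\varepsilon t_v+o(\varepsilon)$.

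If $v$ is a root attached to $i$, the only adjacent pair is $(v,i)$. By (17), (6) and $|f_i'|\le C\varepsilon$,
$$J_{vi}=\int U_v^p\big(\nabla U_i+o(1)U_i\big)+o(\varepsilon)=-A_N\omega(L_v)\theta_v+o(\varepsilon).$$
For a free root there is no adjacent pair. ∎

## 5. Existence

By Lemma 4, equation (18) for front $i$ is the first equation of (11), with $g$ equal to
$$g_i=E_i+\mathcal R_i+\big[(\partial_z-f_i'\cdot\nabla_\xi)^2-\partial_z^2\big]\phi_i+\big[F(V+\phi_i)-F(V)-p\omega^{p-1}\phi_i\big].$$
The two brackets are $o(1)[\phi_i]_2$ in the local $L^{2N}$ norm, and $\mathcal R_i=o(w)e^{-\sigma|\xi|}$. Thus
$$[g_i-E_i]=o(\mathcal W).\tag{31}$$

Put $\mathcal N(\psi)=F(Q+\psi)-Q^p-pQ^{p-1}\psi$. For a vertex $v$, let $\bar v$ be its root. Let $\pi_v$ be the fraction of the rays of its tree that eventually lie in $\mathcal D_v$. Then $\pi_{\bar v}=1$, and $\pi_v$ is the sum of the $\pi_{v'}$ over the children of $v$.

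Define a map on $\mathcal S$ as follows. Let $(\phi_i^*,\kappa_i^*,\mu_i^*)$ be the output of Lemma 5(ii) for $g_i$, and put
$$s_i^*=\big(s_i+\delta_i-|b_i|(+\infty)\big)_+,\qquad\psi_v^*=\mathcal K\big[\mathcal N(\psi_v)+E_v(y_v+\cdot)\big],$$
$$t_v^*=t_v-\Phi_v+\tau_v\theta_v+\pi_v\big(\Phi_{\bar v}-\tau_{\bar v}\theta_{\bar v}\big).$$

**The map preserves $\mathcal S$.** By (23), (26) and (31), both $[g_i]\le Cwe^{\sigma|\xi|}$ and $[g_i]=o(\varepsilon^\gamma)e^{-\sigma|\xi|}$ hold. Applying Lemma 5 to each bound gives the required estimates for $\phi_i^*$, $(\kappa_i^*)'$, $\mu_i^*$ and $(\mu_i^*)'$, once $K$ is fixed large.

Since $(\kappa_i^0)'=o(w)$, we have $\rho*\kappa_i^0=\kappa_i^0+o(w)$. So (11), (26) and (31) give
$$|\kappa_i^*-\kappa_i^0|\le\frac{C\eta}B\tilde w+o(w).$$
Fix $B\ge2C$. By (15), the right side is at most $\eta\tilde w$ when $\varepsilon_0$ is small.

Finally, $s_i^*=\delta_i+O(K\varepsilon)$ and $\|\psi_v^*\|=o(\varepsilon^\gamma)$, and Lemma 9 gives $t_v^*=\tau_v\theta_v+o(1)$.

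**The map is continuous.** Take a convergent sequence in $\mathcal S$. Each $y_v$ converges, and $f_i,b_i,\phi_i,\psi_v$ converge in $C^1_{\rm loc}$. The quantities $\nabla^2\phi_i,\nabla^2\psi_v,\kappa_i',\mu_i'$ converge weakly in $L^{2N}_{\rm loc}$, and they enter the formulas affinely.

All sums and integrals have uniformly small tails, by the estimates above. Hence each $\Phi_v$ converges, and the arguments of the maps of Lemma 5 converge weakly in $L^{2N}_{\rm loc}$. The number $|b_i|(+\infty)$ converges because $|\mu_i|\le Kw$. Lemma 5 now gives continuity.

**The fixed point.** By the Schauder–Tychonoff theorem the map has a fixed point. There (18) holds for the fronts, while for each vertex
$$\Delta u_v-u_v+\chi_vF(u)=c_v\cdot\nabla U_v\qquad\text{for some }c_v\in\mathbb R^N.$$
Also $\Phi_v=\tau_v\theta_v+\pi_v(\Phi_{\bar v}-\tau_{\bar v}\theta_{\bar v})$ for every $v$; for roots this is trivial. By (2), the left side of (30) vanishes. Then (29) gives
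$$\int(c_v\cdot\nabla U_v)\nabla u=0.$$
The matrix $\int\nabla u\otimes\nabla U_v$ equals $\big(\int(\partial_1Q)^2\big)I+o(1)$, so $c_v=0$.

Thus (18) holds, and $u$ is a bounded nonzero solution of $(1-\Delta)u=u_+^p$. Hence $u=(1-\Delta)^{-1}u_+^p>0$, and $u$ is a smooth solution of (1).

Statements (a) and (b) follow from (7), (16) and (17). At the fixed point $|b_i|(\pm\infty)=\delta_i+O(\varepsilon)$. If $\delta_i\ge\sqrt\varepsilon$, then $s_i>0$, and so $|b_i|(+\infty)=\delta_i$. This gives (d) once the ends are identified.

For (e), the map commutes with the reflection $z\mapsto-z$, which acts on $b_i$ by $b_i(z)\mapsto\overline{b_i(-z)}$. We apply the fixed point theorem to the reflection-invariant part of $\mathcal S$.

## 6. The ends

We now prove (c). Rates of exponential convergence may depend on $\varepsilon$.

### Front ends

The functions $\kappa_i,\mu_i$ decay exponentially in $z$. So does $\phi_i$, uniformly in $\xi$, because $\mathcal W\le(Kw\varepsilon^\gamma)^{1/2}$.

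Hence, as $z\to\pm\infty$, $f_i$ approaches an affine function exponentially in $C^1$, and $\nu(b_i)\langle f_i'\rangle$ approaches a constant $\Omega_\pm$ exponentially. By (9), $b_ie^{-\mathrm i\Omega_\pm z}$ converges exponentially. So $u_i$ converges exponentially, uniformly in $x$, to a Dancer front (8) of amplitude $|b_i|(\pm\infty)$.

### Bump ends

Label the vertices far along one ray by $j=1,2,\dots$, so that each is a non-root with exactly one child. Then $\theta_j=\theta$ and $\Phi_j=\Phi_1$ for all $j$. Put
$$\tilde E_j=E_j(y_j+\cdot),\qquad H_j=T\varepsilon\Phi_j-\mathcal J(d_j),$$
$$a_j=|d_{j+1}-d_j|+\varepsilon^{-\gamma}\|\psi_{j+1}-\psi_j\|,\qquad\mathsf D_j=\sum_{k\ge1}e^{-|k-j|}a_k .$$
The sequence $a_j$ is bounded.

**Lemma 10.** *We have*
$$\sup e^{\sigma|X|}|\tilde E_{j+1}-\tilde E_j|\le o(\varepsilon^\gamma)\mathsf D_j+C_\varepsilon e^{-cj},\qquad|H_{j+1}-H_j|\le C\varepsilon^{1+\gamma/2}\mathsf D_j+C_\varepsilon e^{-cj}.$$

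*Proof.* We may assume that $j$ is large.

*Step 1: truncation.* Recompute $u$, the $\chi$'s, $\tilde E_j$ and $H_j$ using only the vertices $j+k$ with $|k|\le j/2$. Each omitted piece $\beta$ has $\mathrm d(j,\beta)\ge j/2$. So $r_j+r_\beta\ge4R$, where $R=c_0\ell j/8$.

On $\{r_j\le R\}$, the truncation changes $u$ and the retained $\chi$'s by $O(e^{-2R})$. On $\{r_j>R\}$, bound (23) holds before and after truncation. So $e^{\sigma|X|}\tilde E_j$ changes by $O(e^{-cR})$.

In $H_j$, pairs with an omitted member have $\mathrm d\ge j/2$, and they contribute $O(e^{-cR})$ by (28). For a retained pair $(\alpha,\beta)$, only the second integral in (27) changes. Vertex $j$ lies between $\alpha$ and $\beta$ on the ray, so (16) gives $r_j\le3(r_\alpha+r_\beta)$. By (25), the same two regions then show that this integral changes by $O(e^{-cR})$. There are $O(j^2)$ retained pairs.

The same argument applies at vertex $j+1$, with the same range of $k$. It therefore suffices to compare the two truncated chains.

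*Step 2: interpolation.* Index both chains by $k$, and translate them so that $y_0=0$. Interpolate linearly between their data $(d_k,\psi_k)$, and denote the derivative along this path by a dot. Write $\mathsf D=\mathsf D_j$. Along the path $|d_k-\ell\theta|\le\lambda\ell$, so $r_k+r_l\ge\sigma\ell|k-l|$. Moreover
$$|\dot y_k|+\varepsilon^{-\gamma}\|\dot\psi_k\|\le Ce^{|k|}\mathsf D,\qquad|\dot u_k|\le Ce^{|k|}\mathsf De^{-\sigma r_k},\qquad|\dot u_0|\le C\varepsilon^\gamma\mathsf De^{-\sigma r_0}.$$

*Step 3: the derivative of $E_0$.* We have
$$\dot E_0=\big(\chi_0F'(u)-F'(u_0)\big)\dot u_0+\chi_0F'(u)\sum_{k\ne0}\dot u_k+\dot\chi_0F(u),$$
and $|\dot\chi_0|\le C\chi_0\sum_{k\ne0}\chi_k|\dot y_k|$. The coefficient of $\dot u_0$ is $o(1)$, as one sees separately on $\{r_0\le\ell/4\}$ and on its complement. The bounds on $u$ and $\chi$ in the proof of Lemma 7 give
$$\chi_0F'(u)e^{-\sigma r_k}+\chi_0\chi_kF(u)\le Ce^{-\sigma r_0-3\gamma(r_0+r_k)}.$$
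Since $\sum_{k\ne0}e^{|k|}\varepsilon^{3\gamma\sigma|k|}=o(\varepsilon^\gamma)$, we obtain $|\dot E_0|\le o(\varepsilon^\gamma)\mathsf De^{-\sigma r_0}$.

*Step 4: the derivative of $H_0$.* Here $H_0=-\sum_{k'<0\le k}J_{kk'}-\mathcal J(d_0)$. The first integral in $J_{kk'}$ is $I(Q+\psi_k,Q+\psi_{k'},y_{k'}-y_k)$, where
$$I(\varphi_1,\varphi_2,d)=\int\big((1-\Delta)\varphi_1\big)\nabla\varphi_2(\cdot-d),\qquad|I|+|\nabla_dI|\le C\|\varphi_1\|\|\varphi_2\|e^{-\sigma_1|d|}.$$

For the pair $(0,-1)$, the term $I(Q,Q,-d_0)=-\mathcal J(d_0)$ cancels in $H_0$. The remaining terms contain a factor $\psi$, so their derivative is $O(\varepsilon^{\gamma+\sigma\sigma_1}\mathsf D)$. A pair with $k-k'\ge2$ contributes $O(e^{k-k'}\varepsilon^{\sigma\sigma_1(k-k')}\mathsf D)$.

For the second integral, use $|l|\le|k|+(r_k+r_l)/(\sigma\ell)$ to get
$$e^{\sigma_1r_*}|\dot u|+\sum_l\chi_l|\dot y_l|\le Ce^{|k|}\mathsf De^{\lambda r_k}.$$
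By (25), the derivative of the integrand is then at most $Ce^{k-k'}\mathsf De^{\lambda r_k-(1+3\gamma)(r_k+r_{k'})}$. Its integral is $O(e^{k-k'}\varepsilon^{(1+\gamma)(k-k')}\mathsf D)$. Summing over the pairs gives $|\dot H_0|\le C\varepsilon^{1+\gamma/2}\mathsf D$. ∎

At the fixed point,
$$\psi_j=\mathcal K[\mathcal N(\psi_j)+\tilde E_j],\qquad\mathcal J(d_j)=T\varepsilon\Phi_1-H_j.$$
The map $\mathcal N$ has Lipschitz constant $o(1)$ on $\{\|\psi\|\le\varepsilon^\gamma\}$. The map $\mathcal J^{-1}$ has Lipschitz constant $O(\ell/\varepsilon)$ on the ball containing all the $T\varepsilon t_j$. Subtracting consecutive equations and using Lemma 10, we find
$$a_j\le o(1)\sum_{k\ge1}e^{-|k-j|}a_k+C_\varepsilon e^{-cj}.$$
We may assume $c\le\frac12$. The positive operator on the right has norm at most $\frac12$, both on bounded sequences and on sequences that are $O(e^{-cj})$. Iterating gives $a_j\le2C_\varepsilon e^{-cj}$.

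Hence $\psi_j\to\psi_\infty$ and $y_j-jd_\infty\to y_\infty$ exponentially, for some $\psi_\infty,d_\infty,y_\infty$. The periodic function
$$\sum_{j\in\mathbb Z}(Q+\psi_\infty)(X-y_\infty-jd_\infty)$$
is a nonzero locally uniform limit of translates of $u$. So it solves (1) and is a bump chain. In a narrow cone around $d_\infty$ it differs from $\sum_{j\ge1}u_j$ by $O(e^{-c|X|})$.

Finally, the lower bounds in Lemma 6 and its proof show that the asymptotic directions of all half-fronts and rays are distinct. Each half-front and each ray contributes $O(e^{-c|X|})$ outside any cone around its own direction. This proves (c) and completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 1

Let $\mathbf e$ be a horizontal unit vector, and take $P_i=2i\,\mathbf e$ for $1\le i\le m$. If $k=0$, use no tree.

If $k\ge1$, start from a trunk with vertices $(P_m+j\mathbf e,0)$, $j\ge1$. Attach its root $j=1$ to line $m$, with any weight $\tau>0$. At trunk vertex $3l$, for $1\le l\le k-1$, start a ray in the direction $(\cos\varphi_l\,\mathbf e,\sin\varphi_l)$, where
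$$\pi/2>\varphi_1>\dots>\varphi_{k-1}>\pi/3 .$$
All angles at the vertices exceed $\pi/3$. The side rays diverge and stay at least $3\sin(\pi/3)$ apart. So (C3) holds, and hence so does (13), whose proof does not use the weights.

Give each side ray the weight $t\tau$, and redirect and reweight the trunk after each branching so that (2) holds. Each edge vector changes by $O(t)$, so distances change by $O(t)\,\mathrm d$. By (13), condition (C3) persists for small $t>0$.

Take $q_i=\mathsf q_i\mathbf e$. Then (3) is the open Toda lattice on each half-line $\pm s>0$, with a jump $-\tau$ in $\mathsf q_m'$ at $0$ if $k\ge1$. By Moser's theorem [Mo], every solution of the open Toda lattice is global and has pairwise distinct asymptotic velocities, with $\mathsf q_{i+1}-\mathsf q_i\to+\infty$ in both time directions. So (4) holds for any initial data.

Theorem 2 now gives solutions with $2m$ front ends and $k$ bump ends. For one fixed small $\varepsilon$, every $\delta_1\in[\sqrt\varepsilon,\varepsilon_0]$ occurs as the amplitude of an end. A solution has only finitely many ends, so there are continuum many congruence classes. ∎

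For the situation conjectured in [SW], take $k=1$. Let the $\mathsf q_i(0)$ be the initial positions of any even Toda trajectory, and put $\mathsf q_m'(0\pm)=\mp\tau/2$ and $\mathsf q_i'(0)=0$ for $i<m$. The weight $\tau$ may be arbitrarily small. By Theorem 2(e), we obtain even solutions with $2m+1$ ends, consisting of $m$ Toda fronts and a half-line of bumps.
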